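\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\D}{\mathbf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{{\it Proof.} -- }
\newcommand{\epf}{$\quad\Box$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Many-body scattering by magnetic fields]{Many-body scattering by monopoles\\ and long-range magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
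Consider $N$ quantum particles which interact through electric pair potentials and magnetic pair fields $B(y)=O(|y|^{-r})$. Dirac monopoles are allowed. We show that the channel wave operators exist and are complete if $r>(1+\sqrt5)/2$ and the electric potentials are $O(|y|^{-\sqrt5})$. In the presence of Coulomb potentials it suffices that $r>5/3$. Both numbers are smaller than the exponent $\sqrt3$ required of electric forces in Derezi\'nski's theorem. In the transversal gauge the magnetic forces do not modify the free motion of the clusters. In particular, we obtain asymptotic completeness for every non-relativistic system of electric and magnetic charges, and justify Zwanziger's description of its asymptotic states. The proof relies on subtracting from the Lorentz force a gradient, constructed by integration along a retraction of the configuration space onto the collision planes.
\end{abstract}

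\maketitle

\section{Introduction}

{\bf 1.1.}
Two particles with electric charges $e_1,e_2$ and magnetic charges $g_1,g_2$ (dyons) interact through a Coulomb potential and through the magnetic field
\begin{equation}\label{mono}
B(y)=q\,y|y|^{-3},\qquad q=e_1g_2-e_2g_1,
\end{equation}
where $y\in\R^3$ is their relative position. By Dirac's condition $2q$ is an integer, and wave functions are sections of a line bundle over $\R^3\setminus\{0\}$, see \cite{WY}. The variables separate in this problem, and its scattering theory was constructed by Petry \cite{Pe} and Dimock \cite{Di}.

The field of the pair carries the angular momentum $-qy/|y|$, which does not become small when the particles move apart. Zwanziger \cite{Zw} concluded that asymptotic states of several dyons do not transform as products of free states. Every pair adds a term to the angular momentum, and the terms have opposite signs for incoming and outgoing states. This is the starting point of the recent theory of electric-magnetic scattering amplitudes \cite{Cs}. It presupposes asymptotic completeness, that is, that every scattering state breaks up into bound clusters moving freely. For three or more dyons this has, to our knowledge, not been proved even in non-relativistic quantum mechanics. The same question arises for smooth long-range magnetic fields.

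\bigskip

{\bf 1.2.}
For electric interactions the $N$-body problem is well understood. Asymptotic completeness was proved by Sigal and Soffer \cite{SS} for short-range potentials (see also Graf \cite{Gr}), and by Derezi\'nski \cite{De} for potentials decaying as $|y|^{-\mu}$ with $\mu>\sqrt3-1$. This exponent appeared first in the three-body theorem of Enss \cite{En}. It means that the forces decay faster than $|y|^{-\sqrt3}$. For three particles one can reach $\mu>1/2$ under additional conditions of virial type \cite{Ge}, whereas for $\mu<1/2$ completeness may fail \cite{Y96}. Systems in a constant magnetic field, again with $\mu>\sqrt3-1$, were studied by G\'erard and \L aba \cite{GL}.

For one particle in a decaying magnetic field $B(y)=O(|y|^{-r})$, Loss and Thaller \cite{LT} found that the usual wave operators exist and are complete if $r>3/2$ and the potential satisfies the transversal condition $\la A(y),y\ra=0$. The role of the gauge was analyzed by Yafaev \cite{Y}. He showed that for a short-range field in $\R^3$ the slowly decaying part of the transversal potential is a gradient, which can be subtracted. He showed also that a gauge function homogeneous of degree zero acts on the wave operators as a function of the asymptotic momentum. We use both ideas.

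\bigskip

{\bf 1.3.}
Our main result, Theorem~\ref{main}, gives existence and completeness of the wave operators for any number of particles with magnetic pair fields $B(y)=O(|y|^{-r})$. In particular, it applies if
\begin{itemize}
\item $r>(1+\sqrt5)/2$ and the electric potentials are $O(|y|^{-\sqrt5})$;
\item $r>5/3$ and the electric potentials are Coulomb potentials;
\item the particles are dyons, possibly with additional short-range potentials.
\end{itemize}
Thus magnetic forces may decay more slowly than $|y|^{-\sqrt3}$. We do not know whether $(1+\sqrt5)/2$ can be replaced by the one-particle exponent $3/2$.

Let us explain where these numbers come from. Put $r=1+\mu$. A group of particles with a common asymptotic velocity may still spread as $t^\delta$ for some $\delta<1$. The other particles act on it with a force of order $t^{-1-\mu}$, and the size of the group is negligible if $\delta<\mu$. A potential of order $|y|^{-\sigma}$ inside the group produces $\delta=2/(2+\sigma)$. For $\sigma=\mu$ this leads to $\mu>\sqrt3-1$. The Lorentz force between two fragments of the group is, however, proportional to their relative velocity $t^{\delta-1}$. This suggests that $\delta=1/(1+\mu)$, and the condition becomes $\mu^2+\mu>1$.

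The difficulty is that the fragments are themselves composite, and their constituents are not slow. We show that the leading contribution of these fast motions is the derivative of a gauge function, and subtract it. The function is given by the homotopy formula behind the transversal gauge, with the rays replaced by a retraction onto the collision planes. The remainder is controlled by an average of Graf's convex functions over all scales between $1$ and $t^\delta$. Finally, since $\delta$ may be smaller than $2/3$, we replace the usual commutator expansions by an inequality for resolvents in which the errors are absorbed by the main term. The general plan of the proof is that of \cite{Gr,De}; see also \cite{DG,HS}.

In Section~2 we define the wave operators and state the theorem. Section~3 contains the main estimate. The asymptotic velocity is studied in Section~4. In Section~5 we finish the proof and consider examples.

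\section{Hamiltonians and wave operators}

{\bf 2.1.}
Let $X$ be a Euclidean space with scalar product $\la\cdot,\cdot\ra$, and let $\ell_k:X\to\R^d$, $d\geq2$, be a finite family of surjective linear maps such that
\begin{equation}\label{ker}
\textstyle\bigcap_k\ker\ell_k=\{0\}.
\end{equation}
For $N$ particles, $X$ is the center-of-mass configuration space with the mass metric, $k=(i,j)$ and $\ell_kx=x_i-x_j$. External fields are included by taking $X=\R^{Nd}$ and adding the maps $x\mapsto x_j$. We set $Y=X\setminus\bigcup_k\ker\ell_k$.

For every $k$, let $\cL_k$ be a Hermitian line bundle over $\R^d\setminus\{0\}$ with a smooth unitary connection. Locally it has the form $\nabla-iA_k$, and the 2-form $B_k=dA_k$ is the magnetic field. Put $\cL=\bigotimes_k\ell_k^*\cL_k$ and $\cH=L_2(Y;\cL)$. The kinetic momentum $p$ is $-i$ times the covariant derivative in $\cL$. Thus $[p_j,p_l]=i\mathbf B_{jl}$, where $\mathbf B=\sum_k\ell_k^*B_k$. We consider the operator
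\[
H=\tfrac12p^2+V,\qquad V(x)=\sum_kV_k(\ell_kx).
\]

\begin{assumption}\label{ass}
There are numbers $\mu$ and $\sigma$ with
\begin{equation}\label{exp}
1/2<\mu<1,\qquad 0<\sigma\leq2\mu,\qquad \mu(2+\sigma)>2,
\end{equation}
such that the following holds. The potentials are sums $V_k=V_k^l+V_k^s$ of real functions, $V^l_k\in C^\infty(\R^d\setminus\{0\})$ and $|V_k^s(y)|\leq C(1+|y|)^{-1-\sigma}$. For $|y|\geq1$ and all $\alpha$,
\[
|\partial^\alpha B_k(y)|\leq C_\alpha|y|^{-1-\mu-|\alpha|},\qquad
|\partial^\alpha V^l_k(y)|\leq C_\alpha|y|^{-\max\{\mu,\sigma\}-|\alpha|}.
\]
For $|y|\leq1$, the 1-form $B_k(y)(y,\cdot)$ is bounded and $|V_k^l(y)|+|y||\nabla V_k^l(y)|\leq C|y|^{-s_0}$ with some $s_0<2$.
\end{assumption}

Let $Q$ be the closure of $C_0^\infty(Y;\cL)$ in the norm $(\|u\|^2+\|pu\|^2)^{1/2}$. By the diamagnetic inequality $|\nabla|u||\leq|pu|$, the potential $V$ is form bounded relative to $p^2$ with bound zero. We define $H$ by its form on $Q$. The same inequality and the Sobolev theorem show that $|u|^2$ is uniformly integrable for $u$ in a bounded subset of $Q$. Together with the Rellich theorem on compact subsets of $Y$, this implies that $Q$ is compactly embedded into $L_2$ over any bounded part of $X$.

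The scalar product $(u,v)$ is antilinear in $u$. We identify an operator $T$ with its form $T[u,v]$, and write $T[u]=T[u,u]$ and $\re T=(T+T^*)/2$. The closed span of the eigenvectors of $H$ is denoted by $\cH_{pp}$.

\bigskip

{\bf 2.2.}
A cluster decomposition is a set of the form $a=\{k:\ell_kv=0\}$ with $v\in X\setminus\{0\}$. We put
\[
X_a=\bigcap_{k\in a}\ker\ell_k,\qquad X^a=X_a^\perp,\qquad Z_a=X_a\setminus\bigcup_{k\notin a}\ker\ell_k,
\]
and write $x=x_a+x^a$. The sets $Z_a$ form a partition of $X\setminus\{0\}$. The interactions with $k\in a$ define a system of the same type on $X^a$. Its bundle, Hilbert space and Hamiltonian are $\cL^a$, $\cH^a$ and $H^a$. If $X^a=\{0\}$, then $\cH^a=\mathbb C$ and $H^a=0$. On the whole of $X$ the same interactions define the operator $H_a=-\frac12\Delta_{x_a}+H^a$.

Let $v\in Z_a$. For $k\notin a$, choose a smooth unit section of $\cL_k$ over the open hemisphere centered at the direction of $\ell_kv$. Extend it to a half-space by parallel transport along the rays. In this gauge $\la A_k(y),y\ra=0$, and hence $\partial_s(sA_k(sy))=sB_k(sy)(y,\cdot)$. Therefore
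\begin{equation}\label{tr}
A_k(y)=|y|^{-1}A_k(y/|y|)+\int_{1/|y|}^1B_k(sy)(y,\cdot)\,s\,ds.
\end{equation}
It follows that $\partial^\alpha A_k(y)=O(|y|^{-\mu-|\alpha|})$ at infinity in closed subcones of the half-space.

Choose an open cone $\Omega\ni v$ so narrow that every $\ell_k$, $k\notin a$, maps $\overline\Omega\setminus\{0\}$ into the corresponding half-space. Then $\Omega_a=\Omega\cap X_a\subset Z_a$. We call $\Omega$, together with the chosen sections, a {\it chart}. Over $\Omega$ the bundle $\cL$ is identified with the pull-back of $\cL^a$. If $p$ now denotes the momentum of $H_a$, then on $\Omega$
\begin{equation}\label{loc}
H=\tfrac12(p-A_a)^2+\sum_{k\in a}V_k(\ell_kx)+I_a+O((1+|x|)^{-1-\sigma}),
\end{equation}
where $A_a=\sum_{k\notin a}\ell_k^*A_k$ and $I_a=\sum_{k\notin a}V^l_k\circ\ell_k$. Moreover,
\begin{equation}\label{ext}
\la A_a(x),x\ra=0,\qquad |\partial^\alpha A_a(x)|+|\partial^\alpha I_a(x)|\leq C_\alpha|x|^{-\mu-|\alpha|},\quad x\in\Omega,\ |x|\geq1.
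\end{equation}

\bigskip

{\bf 2.3.}
Let $\cL_a^\pm$ be the line bundle over $Z_a$ whose fiber at $v$ is $\bigotimes_{k\notin a}(\cL_k)_{\pm\ell_kv}$. The spaces of asymptotic states are
\[
\cH_a^\pm=L_2(Z_a;\cL_a^\pm)\otimes\cH^a_{pp},
\]
and $v$ plays the role of the velocity of the clusters. A chart trivializes $\cL_a^\pm$ over $\pm\Omega_a$. For $f\in\cH_a^\pm$ vanishing outside $\pm\Omega_a$ and for $\pm t\geq1$, we set
\begin{equation}\label{free}
(U_a(t)f)(x_a)=(it)^{-n/2}\exp\Bigl(\frac{i|x_a|^2}{2t}-i\int_{\pm1}^tI_a(sx_a/t)\,ds\Bigr)e^{-itH^a}f(x_a/t),
\end{equation}
where $n=\dim X_a$. This is the modified free evolution in the coordinate representation (cf.\ \cite{Y80}). Its phase contains no magnetic term.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. Then for every $a$ there are unique isometries $W_a^\pm:\cH_a^\pm\to\cH$ such that
\begin{equation}\label{wo}
W_a^\pm f=\lim_{t\to\pm\infty}e^{itH}\mathbf 1_\Omega U_a(t)f
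\end{equation}
for all charts and all $f$ vanishing outside $\pm\Omega_a$. They satisfy $HW_a^\pm=W_a^\pm(|v|^2/2+H^a)$, and
\[
\cH=\cH_{pp}\oplus\bigoplus_a\operatorname{Ran}W_a^\pm.
\]
In particular, $H$ has no singular continuous spectrum.
\end{theorem}

Complex conjugation reverses the time and replaces every $\cL_k$ by its dual. It preserves Assumption~\ref{ass}, so we consider only $t\to+\infty$.

\section{A monotone observable}

{\bf 3.1.}
In this section condition \eqref{ker} is not required, so that $H$ may be one of the operators $H_a$. We add smooth real external fields and consider the equation
\begin{equation}\label{eq}
i\partial_tu=H(t)u,\qquad H(t)=\tfrac12(p-A(t,x))^2+V+I(t,x),\qquad t\geq t_0,
\end{equation}
where $t_0$ is large and, for all $j$ and $\alpha$,
\begin{equation}\label{AI}
|\partial_t^j\partial_x^\alpha A|+|\partial_t^j\partial_x^\alpha I|\leq C_{j\alpha}t^{-\mu-j-|\alpha|}.
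\end{equation}
The operator $H(t)-H$ is $H$-bounded with bound zero and is smooth in $t$. Hence \eqref{eq} has a unitary propagator preserving the domain of $H$. Let $Q_1=\{u\in Q:|x|u\in\cH\}$ and
\[
\|u\|_t^2=\|u\|^2+\|pu\|^2+t^{-2}\|xu\|^2.
\]
Solutions with data in $Q_1$ will be called regular. They are dense among all solutions, continuous in $Q_1$ and continuously differentiable in $Q^*$. The derivative of $H(t)[u(t)]$ is $O(t^{-1-\mu})\|u\|_Q^2$, and that of $\|xu(t)\|$ is $O(\|u\|_Q)$. Therefore
\begin{equation}\label{en}
\|u(t)\|_t\leq C\|u(s)\|_s,\qquad t\geq s\geq t_0.
\end{equation}

We write $\D\Phi=\partial_t\Phi+i[H(t),\Phi]$. Let us explain once how calculations with this derivative are justified. Our observables have the form $b=\re\la w,p\ra+b_0$ with smooth real coefficients. The field $w$ is Lipschitz and tangent to all $\ker\ell_k$. The group $e^{i\tau b}$ is the parallel transport along the flow of $w$ times a scalar factor. So it preserves $C_0^\infty(Y;\cL)$, where all commutators are computed. In each case $[b,p]$ and $[b,x]$ are bounded from $Q_1$ to $\cH$. By Gronwall's inequality the group is then strongly continuous on $Q_1$. If the forms $T$ and $[T,b]$ are bounded on $Q_1$, the identity
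\begin{equation}\label{duh}
[T,e^{i\tau b}]=i\int_0^\tau e^{i\tau'b}[T,b]e^{i(\tau-\tau')b}\,d\tau'
\end{equation}
extends to $Q_1$ by density, and so does the similar formula for $\partial_te^{i\tau b}$. This gives $\partial_t(v,\Phi u)=(\D\Phi)[v,u]$ for regular solutions and $\Phi=e^{i\tau b}$. Differentiating or integrating in $\tau$, we get the same relation for $b$ and for its resolvents.

\bigskip

{\bf 3.2.}
Fix a subspace $X'\subset X$ containing all $(\ker\ell_k)^\perp$. In the rest of this section $y$ is the component of $x$ in $X'$, and all functions which we construct depend on $t$ and $y$ only. Let $\Theta_L(y)$ be the orthogonal projection in $X'$ onto
\[
\{\zeta\in X':\ \ell_k\zeta=0\ \text{for all $k$ such that}\ |\ell_ky|<L\}.
\]
It decreases as $L$ grows. A vector field $w$ is called {\it $L$-tangent} if $\Theta_Lw=w$. Derivatives of such a field are also $L$-tangent. The following construction is due to Graf \cite{Gr}; see also \cite{DG}.

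\begin{lemma}\label{graf}
There are a smooth convex function $g(y)=|y|^2/2+h(y)$ and a number $C_0\geq2$ such that $\nabla g$ is $1$-tangent, and for all $\alpha$ the function $\partial^\alpha h$ is bounded and $\Theta_{C_0}\nabla\partial^\alpha h=0$.
\end{lemma}

\pf
Let $E$ run over all intersections of the spaces $X'\cap\ker\ell_k$, including $X'$ itself. Let $j(E)$ be the codimension of $E$ in $X'$ and $d_E(y)=\operatorname{dist}(y,E)$. We define $h$ as the average of
\[
\tfrac12\max_E\,(\varrho_E-d_E(y)^2)
\]
over independent parameters $\varrho_E\in(K^{j(E)},2K^{j(E)})$ with smooth compactly supported densities. Since $|y|^2-d_E^2$ is convex, so is $g$. As a function of the variables $d_E^2$, the average is the convolution of a Lipschitz function with a test function. Comparison with $X'$ shows that $E$ can be a maximizer only if $d_E^2\leq2K^{j(E)}$. So near any point $h$ depends only on those $d_E^2$ which satisfy this bound at that point. This gives both assertions about $\partial^\alpha h$.

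Suppose that $|\ell_ky|<1$ and that a maximizer $E$ is not contained in $\ker\ell_k$. Put $E'=E\cap\ker\ell_k$. Then $d_{E'}^2\leq C(d_E^2+1)\leq3CK^{j(E)}$, where $C$ does not depend on $K$. If $K>3C+2$, then $\varrho_{E'}-d_{E'}^2>\varrho_E$, which is impossible. Hence $\ell_k\nabla g(y)=0$.
\epf

Put $g_L(y)=L^2g(y/L)$. Its gradient is $L$-tangent. Since $h''\Theta_{C_0}=0$ and $g$ is convex, we have $g_L''\geq\Theta_{C_0L}$. Note also that $(1-\Theta_{C_0}(y))y$ is bounded. Therefore the functions $\la y,\nabla\ra^j\partial^\alpha h$ are bounded.

Now we set
\[
\delta=2/(2+\sigma),\qquad T=t^\delta,\qquad\kappa=T/t.
\]
It follows from \eqref{exp} that $1/2<1/(1+\mu)\leq\delta<\mu$. Consequently
\begin{equation}\label{sc}
T^{-\sigma}=\kappa^2,\qquad T^{-1}\leq T^{-\mu}\leq\kappa,\qquad t^{-\mu}\leq\kappa.
\end{equation}
Define
\[
G(t,y)=\int_0^1g_{1+\lambda T}(y)\,2\lambda\,d\lambda,\qquad\Psi=G/t,\qquad
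|\zeta|_G^2=\la G''\zeta,\zeta\ra+T^{-2}|\zeta|^2.
\]
(For rescaled Graf functions in connection with the Mourre estimate, see \cite{Gri}.) We use the notation $\xi=y/t$ and $\cD=\partial_t+\la\xi,\nabla\ra$. Observe that $\cD\xi=0$.

\begin{lemma}\label{G}
For $1\leq L\leq2T$,
\begin{equation}\label{G1}
|\Theta_L\zeta|\leq CTL^{-1}|\zeta|_G.
\end{equation}
The function $\ell_k\nabla G$ vanishes for $|\ell_ky|<1$, and
\begin{equation}\label{G2}
|\ell_k\nabla G|+t|\ell_k\partial_t\nabla G|+|\ell_ky||\ell_kG''|\leq C|\ell_ky|\min\{1,|\ell_ky|/T\}^2.
\end{equation}
Furthermore,
\begin{gather}
\nabla\Psi=\xi+O(\kappa),\qquad G''=O(1),\qquad\nabla^3G=O(\kappa),\qquad\nabla^4G=O(\kappa^2),\label{G3}\\
\la G''\xi,\xi\ra=|\xi|^2+O(\kappa^2),\qquad\cD\Psi=|\xi|^2/2+O(\kappa^2),\qquad t\cD^2\Psi=O(\kappa^2),\label{G4}\\
|\la\nabla\Psi-G''\xi,\zeta\ra|+|\la t\cD\nabla\Psi,\zeta\ra|\leq C\kappa|\zeta|_G,\label{G5}\\
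|\la(\la\nabla G,\nabla\ra G'')\zeta,\zeta\ra|\leq C\ln t\,|\zeta|_G^2.\label{G6}
\end{gather}
\end{lemma}

\pf
If $L\geq2C_0$, the set of $\lambda$ with $C_0(1+\lambda T)\leq L$ has measure at least $(L/2C_0T)^2$ with respect to $2\lambda\,d\lambda$. On this set $g''_{1+\lambda T}\geq\Theta_L$, which gives \eqref{G1}. If $L<2C_0$, we use the term $T^{-2}|\zeta|^2$.

In the rest of the proof $L=1+\lambda T$, so that $(t\partial_t)^jL=O(L)$. Only $L\leq|\ell_ky|$ contribute to \eqref{G2}. The set of such $\lambda$ has measure at most $\min\{1,|\ell_ky|/T\}^2$, and $\nabla g_L=y+O(L)$, $t\partial_t\nabla g_L=O(L)$, $g_L''=O(1)$. This proves \eqref{G2}.

The derivatives of order $j$ of $L^2h(y/L)$ are $O(L^{2-j})$. These bounds are preserved by the operators $t\partial_t$ and $\la y,\nabla\ra$. Since
\begin{equation}\label{int}
\int_0^1L^{-1}\lambda\,d\lambda\leq T^{-1},\qquad\int_0^1L^{-2}\lambda\,d\lambda\leq CT^{-2}\ln t\leq C\kappa^2,
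\end{equation}
we obtain \eqref{G3} and \eqref{G4}. Both fields in \eqref{G5} are averages of $L$-tangent fields of size $O(L/t)$. So \eqref{G5} follows from \eqref{G1}.

Finally, $(1-\Theta_{C_0L})\nabla G=O(L)$ by \eqref{G2}, and only this component contributes to $\la\nabla G,\nabla\ra g_L''$. Hence this symmetric matrix is bounded. Its columns are $L$-tangent, so its form is $O(|\Theta_L\zeta|^2)$. Now \eqref{G6} follows from \eqref{G1} and \eqref{int}.
\epf

\bigskip

{\bf 3.3.}
The Lorentz force enters the commutator of $H$ with $\re\la\nabla G,p\ra$ through the term $\re\la\beta,p\ra$, where $\beta=\mathbf B(\nabla G,\cdot)$. By \eqref{G2}, this 1-form is smooth on $X'$ and
\begin{equation}\label{beta}
|\beta|+T|\nabla\beta|+t|\partial_t\beta|\leq CT^{-\mu}.
\end{equation}
It need not be small in the directions where $G''$ degenerates. We correct this by a gradient.

\begin{proposition}\label{gauge}
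There is a smooth real function $\varphi(t,y)$ such that $|\varphi|+t|\partial_t\varphi|\leq Ct\kappa^2$ and the form $\tilde\beta=\beta+d\varphi$ satisfies
\begin{equation}\label{tb}
|\tilde\beta|\leq C\kappa,\qquad|\la\tilde\beta,\zeta\ra|\leq C\kappa\ln t\,|\zeta|_G.
\end{equation}
\end{proposition}

\pf
Define maps of $X'$ by $\Pi_L=\nabla g_L$ for $L\geq1$ and $\Pi_L(y)=y+L\nabla h(y)$ for $0\leq L\leq1$. Then $\Pi_0$ is the identity, and both $\partial_L\Pi_L$ and the differential $\Pi_L'$ are uniformly bounded. For $L\geq1$ we have $\Pi_L'=g_L''=g_L''\Theta_L$. Set
\[
\varphi(t,y)=\int_0^T\la\beta(t,\Pi_L(y)),\partial_L\Pi_L(y)\ra\,dL.
\]
By \eqref{beta} and \eqref{sc}, $|\varphi|+t|\partial_t\varphi|\leq CT^{1-\mu}\leq Ct\kappa^2$. Cartan's homotopy formula gives
\[
\la\beta+d\varphi,\zeta\ra=\la\beta(\Pi_T),\Pi_T'\zeta\ra-\int_0^T(d\beta)(\Pi_L)(\partial_L\Pi_L,\Pi_L'\zeta)\,dL.
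\]
The right-hand side is bounded by
\[
CT^{-\mu}|\Theta_T\zeta|+CT^{-1-\mu}\Bigl(|\zeta|+\int_1^T|\Theta_L\zeta|\,dL\Bigr).
\]
It remains to use \eqref{sc}, together with either $|\Theta_L\zeta|\leq|\zeta|$ or \eqref{G1}.
\epf

This correction resembles the passage from the kinetic momentum to the pseudomomentum in a constant field \cite{AHS}. Our observable is
\begin{equation}\label{b}
b(t)=\re\la\nabla\Psi,p\ra+\partial_t\Psi+\varphi/t=\re\la\nabla\Psi,P\ra+\cD\Psi+\varphi/t,
\end{equation}
where $P=p_y-\xi$ and $p_y$ is the component of $p$ in $X'$. Clearly $|b[u]|\leq C\|u\|_t^2$.

Fix $\eta>0$ so small that
\[
\nu_0:=2-2\delta-5\eta>2-2\mu.
\]
A positive $C^1$-function $z(t)$ on a half-line $[s,\infty)$, $s\geq t_0$, is called a {\it weight} if
\[
z(t)\leq t^{\nu_0},\qquad t^{-\eta}\leq\nu(t):=tz'(t)/z(t)\leq1.
\]
All constants below, including $t_0$, are independent of the weight. We introduce the forms
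\begin{align*}
m_0[u]&=\int|Pu|_G^2\,dx,\\
m[u]&=m_0[u]+\nu(t)\|\xi u\|^2+t^{4\eta}\kappa^2\|u\|_t^2,\\
c[u]&=(Pu,G''Pu)+\nu(t)b[u]+t^{4\eta}\kappa^2\|u\|_t^2.
\end{align*}
Note that $t^{-1}\leq t^{4\eta}\kappa^2=t^{-\nu_0-\eta}$.

\begin{lemma}\label{comm}
We have $C^{-1}m\leq c\leq Cm$ and
\begin{equation}\label{Db}
\D(zb)=zt^{-1}\bigl(c+\Lambda-t^{4\eta}\kappa^2\|\cdot\|_t^2\bigr),
\end{equation}
where $\Lambda$ is a symmetric form. Moreover,
\begin{equation}\label{small}
\pm\Lambda\leq Ct^{-\eta}c,\qquad\pm i[zb,c]\leq Ct^{-\eta}c,\qquad\|e^{i\tau b}u\|_t\leq e^{C|\tau|/t}\|u\|_t.
\end{equation}
\end{lemma}

\pf
By \eqref{b}, \eqref{G4} and \eqref{G5},
\[
2b[u]=(p_yu,G''p_yu)-(Pu,G''Pu)+O\bigl(\kappa m_0[u]^{1/2}\|u\|+\kappa^2\|u\|^2\bigr).
\]
The remainder is $O(t^{-2\eta})m[u]$. So, up to such a term,
\[
c[u]=(1-\nu/2)(Pu,G''Pu)+(\nu/2)(p_yu,G''p_yu)+t^{4\eta}\kappa^2\|u\|_t^2.
\]
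Since $\xi=p_y-P$, the first relation \eqref{G4} shows that this expression is comparable to $m[u]$.

A direct calculation gives
\begin{equation}\label{bp}
it[b,p_y]=-G''P-t\cD\nabla\Psi-\tilde\beta+\tfrac i2\nabla\Delta G=-G''P+O(\kappa),\qquad it[b,\xi]=\nabla\Psi.
\end{equation}
The remaining components of $p$ and $x$ commute with $b$. This implies the last estimate \eqref{small}. It follows also from \eqref{bp} that $t\D b=\la P,G''P\ra+\Lambda$, where
\[
\Lambda=2\re\la t\cD\nabla\Psi,P\ra+\re\la\tilde\beta,P+\xi\ra+t\cD^2\Psi-\tfrac14\Delta^2G+t\partial_t(\varphi/t)+it[V+H(t)-H,b].
\]
This is \eqref{Db}.

The first two terms of $\Lambda$ are estimated by \eqref{G5} and \eqref{tb}. The next three are $O(\kappa^2)$. Further, $it[V,b]=-\sum_k\la\ell_k\nabla G,(\nabla V_k)(\ell_ky)\ra$. For the parts $V_k^s$ we integrate by parts in the variable $\ell_ky$. By \eqref{G2}, the resulting form is $O(T^{-\sigma})\|u\|_t^2=O(\kappa^2)\|u\|_t^2$. Finally, $H(t)-H=-\re\la A,p\ra+A^2/2+I$. By \eqref{AI} and \eqref{bp}, its contribution is bounded by $Ct^{-\mu}(m_0[u]^{1/2}+\|\xi u\|+\kappa\|u\|)\|u\|_t$. Altogether,
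\[
|\Lambda[u]|\leq C\kappa\ln t\,\bigl(m_0[u]^{1/2}+\|\xi u\|+\kappa\|u\|_t\bigr)\|u\|_t\leq Ct^{-3\eta/2}\ln t\;m[u].
\]

The term $\nu b$ of $c$ commutes with $b$. Therefore \eqref{bp} and \eqref{G6} yield
\[
t\,|[b,c][u]|\leq C\bigl(\ln t\;m_0[u]+m_0[u]^{1/2}(\|\xi u\|+\kappa\|u\|)+t^{4\eta}\kappa^2\|u\|_t^2\bigr)\leq Ct^\eta m[u].
\]
Since $z\leq t^{1-2\eta}$, this proves the second estimate \eqref{small}.
\epf

Let us integrate \eqref{Db} along a regular solution, with the weight $z=\exp(-t^{-\eta}/\eta)$. This weight is bounded above and below. In view of \eqref{en}, we obtain
\begin{equation}\label{pe0}
\int_s^\infty m_0[u(t)]\,t^{-1}dt\leq C\|u(s)\|_s^2.
\end{equation}

\bigskip

{\bf 3.4.}
Next we pass to a bounded function of $zb$. Put $\gamma=\eta/2$ and
\[
F(\lambda)=\frac12+\frac\gamma\pi\int_1^\infty\arctan(\lambda/\omega)\,\omega^{-1-\gamma}d\omega
=\frac12+\frac1\pi\int_1^\infty(1-\omega^{-\gamma})\re\frac1{\lambda+i\omega}\,d\omega.
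\]
This function is Lipschitz, increases from $0$ to $1$, and $F(0)=1/2$. It approaches its limits slowly, which allows us to absorb the errors.

\begin{proposition}\label{mon}
Let $z$ be a weight, $M\in\R$ and $\Gamma=zb-M$. Then, for some $c_0>0$ and $C$ independent of $z$ and $M$,
\[
(\D F(\Gamma))[u]\geq c_0zt^{-1}m[(\Gamma\pm i)^{-1}u]-Ct^{-1-\eta}\|u\|_t^2,\qquad u\in Q_1.
\]
\end{proposition}

\pf
Write $|u|_c=c[u]^{1/2}$ and $R_\omega=(\Gamma+i\omega)^{-1}$, $\omega\geq1$. By \eqref{small}, for large $t$ the norm of $e^{i\tau\Gamma}$ is at most $e^{|\tau|/2}$, both for $|\cdot|_c$ and for $\|\cdot\|_t$. Hence the corresponding norms of $R_\omega$ and $R_\omega^*$ are at most $2/\omega$. By the resolvent identity, $|R_\omega u|_c$ and $|R_\omega^*u|_c$ are comparable. For $\omega\leq2$ they are also comparable to $|R_1u|_c$.

Set $v=R_\omega^*u$ and $N(\omega)=c[v]$. We have
\begin{equation}\label{DF}
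\pi(\D F(\Gamma))[u]=-\int_1^\infty(1-\omega^{-\gamma})\re(\D\Gamma)[R_\omega^*u,R_\omega u]\,d\omega.
\end{equation}
Consider the operator $S=1+2i\omega R_\omega^*$. Since $R_\omega u=S^*v$ and $\partial_\omega v=iR_\omega^*v$,
\[
\re c[R_\omega^*u,R_\omega u]=\re c[S^*v,v],\qquad(\omega N)'=\re c[v,Sv].
\]
The difference of these two numbers is bounded by
\[
|[c,S][v]|=2\omega\,|[\Gamma,c][R_\omega v,R_\omega^*v]|\leq Ct^{-\eta}N(\omega).
\]
Similarly, $|\Lambda[R_\omega^*u,R_\omega u]|\leq Ct^{-\eta}N(\omega)$. We substitute \eqref{Db} into \eqref{DF} and integrate the term $(\omega N)'$ by parts. There are no boundary terms, because $N(\omega)\leq C\omega^{-2}\|u\|_t^2$. This yields
\[
\pi(\D F(\Gamma))[u]\geq zt^{-1}\Bigl(\int_1^\infty(\gamma\omega^{-\gamma}-Ct^{-\eta})N(\omega)\,d\omega-Ct^{4\eta}\kappa^2\|u\|_t^2\Bigr).
\]
For $\omega\leq t$ and large $t$, the factor in front of $N$ is at least $\gamma\omega^{-\gamma}/2$. Of this part of the integral we keep only $\omega\leq2$. The part $\omega>t$ is $O(t^{-1})\|u\|_t^2$ and can be included in the last term. Finally, $zt^{4\eta}\kappa^2\leq t^{-\eta}$.
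\epf

Let us say that a solution $u$ is {\it slow} if $\|\mathbf 1_{|y|\geq\varepsilon t}\,u(t)\|\to0$ for every $\varepsilon>0$. Fix a constant $\nu\in(2-2\mu,\nu_0)$ and put
\begin{equation}\label{Phi}
\Phi(t)=i(t^\nu b(t)+i)^{-1}.
\end{equation}

\begin{proposition}\label{slow}
Let $m$ correspond to the weight $t^\nu$. For regular solutions,
\begin{equation}\label{pe1}
\int_s^\infty t^{\nu-1}\bigl(m[\Phi u]+m[\Phi^*u]\bigr)\,dt\leq C\|u(s)\|_s^2.
\end{equation}
For every slow solution, regular or not, $\|\Phi(t)u(t)-u(t)\|\to0$.
\end{proposition}

\pf
Estimate \eqref{pe1} follows by integration from Proposition~\ref{mon} and \eqref{en}. The same proposition shows that
\begin{equation}\label{mm}
F(z(t)b(t)-M)[u(t)]\geq F(z(s)b(s)-M)[u(s)]-\epsilon(s),\qquad t\geq s,
\end{equation}
where $\epsilon(s)\to0$ does not depend on $z$ and $M$. Since $F$ is bounded, this statement extends by approximation to all solutions.

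Let $u$ be slow and $\|u\|=1$. We claim that the distribution of $b(t)$ in the state $u(t)$ converges to the point mass at $0$. Indeed, let $\tilde u$ be a regular solution close to $u$, and let $\chi\in C_0^\infty(X')$, $0\leq\chi\leq1$, equal $1$ near $0$. The vector $\chi(\xi/\varepsilon)\tilde u(t)$ differs from $u(t)$ by at most $\|u-\tilde u\|+o(1)$. By \eqref{b}, $\|b\,\chi(\xi/\varepsilon)\tilde u(t)\|\leq C(\tilde u)\varepsilon+o(1)$. This proves the claim.

Apply \eqref{mm} with the bounded weight $z(t)=s^{\nu_0}\exp((s^{-\eta}-t^{-\eta})/\eta)$ and let $t\to\infty$. We find that
\[
F(s^{\nu_0}b(s)-M)[u(s)]\leq F(-M)+\epsilon(s).
\]
Next apply \eqref{mm} with $z=t^{\nu_0}$ and with $-M$ in place of $M$. Letting successively $t$, $M$ and $s$ tend to infinity, we find that
\[
\lim_{M\to\infty}\liminf_{t\to\infty}F(t^{\nu_0}b(t)+M)[u(t)]=1.
\]
These two relations show that the probability of $|t^{\nu_0}b(t)|>M$ is small for large $M$ and all large $t$. Since $\nu<\nu_0$, the distribution of $t^\nu b(t)$ converges to the point mass at $0$. This is the second assertion.
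\epf

\section{The asymptotic velocity}

{\bf 4.1.}
We compare different evolutions by the method of Deift and Simon \cite{DS}. The following form of it uses only estimates forward in time.

\begin{lemma}\label{DS}
Consider two equations of type \eqref{eq}. Let the operators $\Phi(t)$ act from the first Hilbert space to the second and be uniformly bounded, both for $\|\cdot\|$ and for $\|\cdot\|_t$. Suppose that for every regular solution $u$ of the first equation there are $s_n\to\infty$ and $\epsilon_n\to0$ such that, for $t\geq s_n$ and all regular solutions $v$ of the second,
\[
\Bigl|\,\|\Phi u\|^2\big|_{s_n}^t\Bigr|\leq\epsilon_n,\qquad\Bigl|(v,\Phi u)\big|_{s_n}^t\Bigr|\leq\epsilon_n\|v(s_n)\|_{s_n}.
\]
Then for every solution $u$ of the first equation there is a solution $v$ of the second such that $\|\Phi(t)u(t)-v(t)\|\to0$.
\end{lemma}

\pf
Let $u$ be regular, and let $v_n$ be the solution with $v_n(s_n)=\Phi(s_n)u(s_n)$. Expanding the square, we see that $\|\Phi(t)u(t)-v_n(t)\|^2\leq C\epsilon_n$ for $t\geq s_n$. Hence $v_n$ is a Cauchy sequence, and its limit is the required solution. The general case follows by density.
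\epf

A real function $J\in C_0^\infty(X)$ is called {\it adapted} if $\nabla J$ is $\varepsilon$-tangent for some $\varepsilon>0$; here $X'=X$. For any real $J_0\in C_0^\infty(X)$, the function $J_0\circ\nabla g_\varepsilon$ is adapted, and $\nabla g_\varepsilon(x)=x+O(\varepsilon)$. So adapted functions approximate $J_0$ uniformly. There are also adapted functions equal to $1$ near a given compact set and supported in a given neighbourhood of it.

\begin{proposition}\label{J}
Consider two equations of type \eqref{eq}, and let $J$ be adapted for both. Suppose that for large $t$ their bundles are identified near $t\supp J$ in such a way that the momenta differ there by a function $O(t^{-\mu})$, and the Hamiltonians by a function $O(t^{-1-\sigma})$. Then the conclusion of Lemma~\ref{DS} holds for $\Phi(t)=J(x/t)$.
\end{proposition}

\pf
Let $\sigma_0=\min\{\sigma,\mu\}$ and $b_J=\re\la\nabla J(\xi),P\ra+J(\xi)$, where $\xi=x/t$ and $P$ refers to the second equation. The field $\ell_k\nabla J(\xi)$ is supported in $|\ell_kx|\geq\varepsilon t$. So the calculation of Lemma~\ref{comm}, with $\Psi=tJ(x/t)$ and $\varphi=0$, gives
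\[
\D(tJ(\xi))=b_J+O(t^{-\mu}),\qquad\D b_J=t^{-1}\la P,J''(\xi)P\ra+O(t^{-1-\sigma_0})\|\cdot\|_t^2.
\]
For large $t$, the field $\nabla J(\xi)$ and the columns of $J''(\xi)$ are $T$-tangent, so that \eqref{G1} applies.

Let $u$ and $v$ be regular solutions of the two equations, with $\|v(s)\|_s=1$. Put $j(t)=(v,J(\xi)u)$ and $j_1(t)=(v,b_Ju)$. Only a neighbourhood of $t\supp J$ is involved in these expressions. Hence, for $t\geq s$,
\[
(tj)'=j_1+O(t^{-\sigma_0}),\qquad|j_1'|\leq Ct^{-1}m_0[u]^{1/2}m_0[v]^{1/2}+Ct^{-1-\sigma_0},
\]
where each form $m_0$ refers to its own equation. By \eqref{pe0}, the variation of $j_1$ on $[s,\infty)$ is $o(1)$ as $s\to\infty$, uniformly in $v$. Integrating the first relation, we obtain
\[
|j(t)-j(s)|\leq|j_1(s)-j(s)|+o(1)\leq Cm_0[u(s)]^{1/2}+o(1).
\]
By \eqref{pe0}, the right-hand side tends to zero along a sequence $s_n$. This is the second condition of Lemma~\ref{DS}. The first follows from the same argument with $J^2$ in place of $J$ and $v=u$.
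\epf

In particular, the limit $\slim e^{itH}J(x/t)e^{-itH}$ exists for adapted $J$, and hence for all continuous $J$ vanishing at infinity. These limits form a representation of the algebra of such functions. It is non-degenerate by \eqref{en}. So there is a spectral measure $\mathsf E$ on $X$ such that
\[
\slim_{t\to\infty}e^{itH}J(x/t)e^{-itH}=\int_XJ\,d\mathsf E.
\]
It commutes with $H$, because $J(x/(t+s))-J(x/t)\to0$ uniformly for fixed $s$.

\bigskip

{\bf 4.2.}
Now we assume \eqref{ker} again and describe the states of velocity zero. We need a Mourre estimate. Its proof follows Froese and Herbst \cite{FH}, with a function similar to that of \cite{ABG}.

Let $H'=i[H,\re\la x,p\ra]$. This form is the sum of $p^2$ and of the terms
\[
\re B_k(\ell_kx)(\ell_kx,\ell_kp)-\la\ell_kx,(\nabla V_k)(\ell_kx)\ra.
\]
For $V_k^s$ we integrate by parts. Each term is then of order at most one, its coefficients tend to zero as $|\ell_kx|\to\infty$, and it has form bound zero relative to $p^2$. Thus $H'$ is bounded on $Q$ and bounded from below. The dilation group acts in $Q$, and \eqref{duh} holds there. Applied to an eigenvector $u$, it gives the virial identity $H'[u]=0$.

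We call $u_n\in Q$ a $\lambda$-sequence if $\|u_n\|$ is bounded and $(H-\lambda)u_n\to0$ in $Q^*$. Such a sequence is bounded in $Q$, and it tends to zero in $Q$ if it does so in $\cH$. Let $\theta(\lambda)\leq+\infty$ be the infimum of $\liminf H'[u_n]$ over normalized $\lambda$-sequences. If it is finite, it is attained by a diagonal sequence.

\begin{lemma}\label{Mo}
We have $\theta(\lambda)\geq0$ for all $\lambda$, and $\theta(\lambda)>0$ outside a countable set.
\end{lemma}

\pf
We use induction in $\dim X$; the case $X=\{0\}$ is obvious. Let $\theta^a$ and $\theta_a$ be the functions for $H^a$ and $H_a$. Suppose that $\theta_a(\lambda)$ is finite and is attained by $u_n$. After the Fourier transform in $x_a$, the operators $H_a$ and $H_a'$ have the fibers $H^a+|\zeta|^2/2$ and $(H^a)'+|\zeta|^2$. Choose $M_n\to\infty$ so slowly that
\[
H_a'[u_n]+M_n\|(H_a-\lambda)u_n\|_{Q^*}^2\to\theta_a(\lambda).
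\]
This quadratic form is an integral over $\zeta$. So there are a point $\zeta_n$ and a unit vector in the fiber over it at which the fiber form is not larger. Since $(H^a)'$ is bounded from below, we may assume that $\zeta_n\to\zeta$. The unit vectors then form a $(\lambda-|\zeta|^2/2)$-sequence for $H^a$. Hence
\[
\theta_a(\lambda)\geq|\zeta|^2+\theta^a(\lambda-|\zeta|^2/2).
\]
By induction, $\theta_a\geq0$, and $\theta_a(\lambda)>0$ whenever $\theta^a(\lambda)>0$.

Let $w_n$ be a $\lambda$-sequence for $H$ tending weakly to zero. By local compactness it tends to zero locally in $\cH$, and therefore also locally in $Q$. Take a finite smooth partition of unity $j_0^2+\sum_{l\geq1}j_l^2=1$. Here $j_0$ has compact support, and every other $j_l$ is supported in a chart, with cluster decomposition $a_l$, and is homogeneous of degree zero for large $|x|$. By \eqref{loc} and \eqref{ext}, the coefficients of $H-H_{a_l}$ and $H'-H_{a_l}'$ tend to zero at infinity on $\supp j_l$. So do the derivatives of $j_l$. It follows that $j_lw_n$ is a $\lambda$-sequence for $H_{a_l}$, and
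\[
H'[w_n]=\sum_{l\geq1}H_{a_l}'[j_lw_n]+o(1)\geq\min_{l\geq1}\min\{1,\theta_{a_l}(\lambda)\}\,\|w_n\|^2+o(1).
\]

An arbitrary $\lambda$-sequence has a subsequence of the form $u+w_n$, where $Hu=\lambda u$ and $w_n\to0$ weakly in $Q$. By the virial identity, $H'[u+w_n]=H'[w_n]+o(1)$. Thus $\theta(\lambda)\geq0$. If $\lambda$ is not an eigenvalue, then $u=0$. If also $\theta^a(\lambda)>0$ for all $a$, we get $\theta(\lambda)>0$.
\epf

\begin{proposition}\label{zero}
The range of $\mathsf E(\{0\})$ is $\cH_{pp}$.
\end{proposition}

\pf
Eigenvectors obviously have velocity zero. For the converse we argue as in \cite{HS}. If $\theta(\lambda)>0$, then $H'\geq c_0>0$ on the spectral subspace $\cH_\Delta$ of some bounded open interval $\Delta\ni\lambda$. By Lemma~\ref{Mo}, it suffices to show that $\mathsf E(\{0\})$ vanishes on such subspaces.

The commutator of $x$ with $\chi(H)$, $\chi\in C_0^\infty$, is bounded. Hence $Q_1\cap\cH_\Delta$ is dense in $\cH_\Delta$. For a unit vector $\psi$ in this set and $u=e^{-itH}\psi$,
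\[
\re(xu,pu)\geq c_0t+O(1),\qquad\|xu\|\leq Ct+O(1),\qquad\|pu\|\leq C,
\]
where $C$ does not depend on $\psi$. Let $j=j(x/t)$ be a smooth cut-off equal to $0$ for $|x|\leq\varepsilon t$ and to $1$ for $|x|\geq2\varepsilon t$. The identity $H[ju]=\re(j^2u,Hu)+\frac12\||\nabla j|u\|^2$ shows that $\|jpu\|^2\leq C\|ju\|+o(1)$. Splitting $(xu,pu)$ by means of $j$, we obtain
\[
c_0\leq C\varepsilon+C\liminf_{t\to\infty}\|ju(t)\|^{1/2}.
\]
For small $\varepsilon$, this is a positive lower bound on $\liminf\|ju(t)\|$ which is independent of $\psi$. It extends to all unit vectors of $\cH_\Delta$, so none of them has velocity zero. Since $\mathsf E(\{0\})$ commutes with $H$, it vanishes on $\cH_\Delta$.
\epf

\section{There are no other scattering channels}

{\bf 5.1.}
Fix a chart $\Omega$ and a compact set $K\subset\Omega_a$. We say that $u(t)$ is {\it concentrated on $K$} if its norm over the set $\operatorname{dist}(x/t,K)\geq\varepsilon$ tends to zero for every $\varepsilon>0$. For $u(t)=e^{-itH}\psi$ this means that $\psi=\mathsf E(K)\psi$.

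Put $\phi(x)=\la A_a(x),x^a\ra$ and $\tilde A=A_a-\nabla\phi$. This potential satisfies the estimates \eqref{ext}. On $\Omega_a$ it is the orthogonal projection of $A_a$ on $X_a$, and so it remains transversal there. Choose a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and set
\[
A(t,x)=\chi(x/t)\tilde A(x),\qquad I(t,x)=\chi(x/t)I_a(x).
\]
Let $H_1(t)$ be the operator \eqref{eq} obtained from $H_a$ by adding these fields. Let $H_2(t)$ be obtained by adding the fields $A(t,x_a)$ and $I(t,x_a)$. Condition \eqref{AI} holds in both cases, and
\[
H_2(t)=h(t)+H^a,\qquad h(t)=\tfrac12(-i\nabla_{x_a}-A(t,x_a))^2+I(t,x_a).
\]

\begin{lemma}\label{12}
Every solution for one of the operators $H_1(t)$, $H_2(t)$ which is concentrated on $K$ is asymptotic in norm to a solution for the other.
\end{lemma}

\pf
We apply Section~3 to $H_a$ with $X'=X^a$. Solutions concentrated on $K$ are slow. By Proposition~\ref{slow}, it suffices to check the conditions of Lemma~\ref{DS} for the operator \eqref{Phi}, which is the same for both equations. It is bounded for $\|\cdot\|_t$ by \eqref{small}.

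By \eqref{AI}, $H_1-H_2$ is a first-order operator with coefficients $O(t^{-\mu}|\xi|+t^{-1-\mu})$, where $\xi=x^a/t$. Furthermore, $\D\Phi=i\Phi\,\D(t^\nu b)\,\Phi$. Hence Lemma~\ref{comm} gives, for regular solutions $u$ and $v$ of the two equations,
\[
|\partial_t(v,\Phi u)|\leq Ct^{\nu-1}m[\Phi^*v]^{1/2}m[\Phi u]^{1/2}+Ct^{-\mu}\|v\|_t\bigl(\|\xi\Phi u\|+t^{-1}\|u\|\bigr).
\]
We have $\|\xi\Phi u\|^2\leq Cm[\Phi u]$, and $t^{1-\nu-2\mu}$ is integrable because $\nu>2-2\mu$. By the Schwarz inequality, \eqref{en} and \eqref{pe1}, the integral of the right-hand side over $[s,\infty)$ is $o(1)\|v(s)\|_s$. Finally, $\Phi^*\Phi=\re\Phi$. So the same estimate with $v=u$, without the second term, shows that $\|\Phi u\|$ has a limit.
\epf

The remaining one-particle problem is a time-dependent version of that in \cite{LT}.

\begin{lemma}\label{one}
Let $\Xi(t,v)=\int_{t_0}^tI(s,sv)\,ds$, $v\in X_a$. Write a solution of $i\partial_tu=h(t)u$ as
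\[
u(t,x_a)=(it)^{-n/2}e^{i|x_a|^2/(2t)-i\Xi(t,x_a/t)}f(t,x_a/t).
\]
Then $f(t)$ converges in $L_2(X_a)$, and the map $u(t_0)\mapsto f(\infty)$ is unitary.
\end{lemma}

\pf
Since $\la A(t,x_a),x_a\ra=0$, the function $f$ satisfies
\[
i\partial_tf=\frac1{2t^2}(-i\nabla_v-\mathcal A)^2f,\qquad\mathcal A(t,v)=tA(t,tv)+\nabla_v\Xi(t,v).
\]
Here $|\mathcal A|+|\nabla_v\mathcal A|+t|\partial_t\mathcal A|\leq Ct^{1-\mu}$. For smooth compactly supported data, the derivative of $\|(-i\nabla-\mathcal A)f\|$ is $O(t^{-\mu})$. Hence $\|\nabla f(t)\|=O(t^{1-\mu})$. For $s\leq t\leq2s$ it follows that $\partial_t(f(s),f(t))=O(s^{-2\mu})$, and so $\|f(t)-f(s)\|^2=O(s^{1-2\mu})$. Since $\mu>1/2$, summation over dyadic intervals proves convergence. It extends to all data by density, and the resulting map is isometric.

The generator of this equation, applied to a fixed function from $C_0^\infty(X_a)$, is $O(t^{-2\mu})$. So the inverse propagators also converge strongly, and the map is onto.
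\epf

{\it Proof of Theorem~\ref{main}.} --
Choose an adapted $J$ equal to $1$ near $K$ and supported in the interior of the set where $\chi=1$. By \eqref{loc}, Proposition~\ref{J} applies to the pair $H$, $H_1(t)$ in either order, if the identification of the bundles is multiplied by $e^{i\phi}$. Together with Lemma~\ref{12}, this gives an isometric one-to-one correspondence between the vectors $\psi\in\mathsf E(K)\cH$ and the solutions $u_2$ for $H_2(t)$ concentrated on $K$. It is defined by
\begin{equation}\label{as}
\|e^{-itH}\psi-\mathbf 1_\Omega e^{i\phi}u_2(t)\|\to0.
\end{equation}

By Lemma~\ref{one}, all solutions $u_2$ are parametrized by their limits $f\in L_2(X_a)\otimes\cH^a$. Such a solution is concentrated on $K$ if and only if $f$ is supported in $K$ and its values have velocity zero for $H^a$. By Proposition~\ref{zero}, this means that $f\in L_2(K)\otimes\cH_{pp}^a$. On $K$, the function $\Xi$ differs from the integral in \eqref{free} by a function of $v$ only, which we absorb in $f$. Then $u_2(t)-U_a(t)f\to0$. In the state $U_a(t)f$ the variable $x^a$ stays bounded in probability, while $\phi=O(t^{-\mu}|x^a|)$. So the factor $e^{i\phi}$ can be omitted in \eqref{as}.

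Thus the limit \eqref{wo} exists and maps $L_2(K)\otimes\cH_{pp}^a$ unitarily onto $\mathsf E(K)\cH$. By regularity of measures, $K$ can be replaced here by any Borel subset of $\Omega_a$.

Two radially parallel unit sections of $\cL_k$ differ by a factor $\vartheta_k$ which is homogeneous of degree zero. On the states \eqref{free}, the factor $\vartheta_k(\ell_kx)$ can asymptotically be replaced by $\vartheta_k(\ell_kx_a/t)$, exactly as in \cite{Y}. The product of the functions $\vartheta_k(\ell_kv)$ is the transition function of $\cL_a^+$. Hence \eqref{wo} does not depend on the chart.

Dividing $Z_a$ into countably many Borel sets, each contained in a chart, we obtain the isometry $W_a^+$ with range $\mathsf E(Z_a)\cH$. Completeness now follows from Proposition~\ref{zero}, since the sets $Z_a$ and $\{0\}$ form a partition of $X$. Finally, \eqref{free} and \eqref{ext} imply that $U_a(t+s)f-U_a(t)e^{-is(|v|^2/2+H^a)}f\to0$ for fixed $s$. This gives the intertwining property. The operator $|v|^2/2+H^a$ is absolutely continuous, which proves the last assertion.
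\epf

\bigskip

{\bf 5.2.}
As a first example, let $B_k$ be smooth closed 2-forms on the whole of $\R^d$. We choose the transversal potentials
\[
A_k(y)=\int_0^1B_k(sy)(y,\cdot)\,s\,ds.
\]
All bundles are now trivial, and the same gauge can be used in every chart. If $V_k^l=0$, then \eqref{free} is the usual asymptotics of $e^{-itH_a}$ applied to the inverse Fourier transform of $f$. Taking $\sigma=\sqrt5-1$ in \eqref{exp}, we arrive at the following result.

\begin{corollary}
Suppose that $|\partial^\alpha B_k(y)|\leq C_\alpha(1+|y|)^{-r-|\alpha|}$ for all $\alpha$, where $r>(1+\sqrt5)/2$, and that $|V_k(y)|\leq C(1+|y|)^{-\sqrt5}$. Let $P^a_{pp}$ be the orthogonal projection on $\cH_{pp}^a$. Then, in the transversal gauge, the unmodified wave operators
\[
\slim_{t\to\pm\infty}e^{itH}e^{-itH_a}(1\otimes P_{pp}^a)
\]
exist, and the orthogonal sum of their ranges is $\cH_{pp}^\perp$.
\end{corollary}

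For Coulomb potentials we take $\sigma=1$. So Theorem~\ref{main} applies to every atom or molecule in an external magnetic field satisfying these estimates with $r>5/3$. The only modification of the free motion is then the usual logarithmic phase.

\bigskip

{\bf 5.3.}
Let us return to $N$ dyons in $\R^3$ with arbitrary masses. Suppose that $q_{ij}=e_ig_j-e_jg_i\in\frac12\mathbb Z$. Let $\cL_{ij}$ be the monopole bundle with field \eqref{mono} and $q=q_{ij}$, and let
\[
V_{ij}(y)=(e_ie_j+g_ig_j)|y|^{-1}+V^s_{ij}(y),\qquad|V_{ij}^s(y)|\leq C(1+|y|)^{-1-\sigma},\quad0<\sigma\leq1.
\]
Here $B_{ij}(y)(y,\cdot)=0$, and Assumption~\ref{ass} holds with $\mu$ close to $1$.

The group $SU(2)$ acts on the monopole bundle and preserves its connection. The generator of this action is $y\times p-qy/|y|$, see \cite{WY}. Hence the total angular momentum is
\[
\mathbf J=\mathbf L-\sum_{i<j}q_{ij}\frac{x_i-x_j}{|x_i-x_j|},
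\]
where $\mathbf L$ denotes $-i$ times the covariant derivatives along the rotation fields. Let $\mathbf J^a$ be the corresponding operator in $\cH^a$. For a cluster $C$ of the decomposition $a$, we denote its total charges by $e_C$, $g_C$ and its velocity by $v_C$.

\begin{theorem}
For every such system, the operators $W^\pm=\sum_aW_a^\pm$ map $\bigoplus_a\cH_a^\pm$ unitarily onto $\cH_{pp}^\perp$, and the scattering operator $\mathbf S=(W^+)^*W^-$ is unitary. If the potentials $V_{ij}^s$ are radial, then $\mathbf JW_a^\pm=W_a^\pm\mathbf J_a^\pm$, where
\begin{equation}\label{zw}
\mathbf J_a^\pm=\mathbf J^a+\mathbf L\mp\sum_{C<C'}(e_Cg_{C'}-e_{C'}g_C)\frac{v_C-v_{C'}}{|v_C-v_{C'}|}
\end{equation}
and $\mathbf L$ now refers to the bundle $\cL_a^\pm$. In particular, $\mathbf S$ intertwines $\bigoplus_a\mathbf J_a^-$ and $\bigoplus_a\mathbf J_a^+$.
\end{theorem}

\pf
The first assertion is contained in Theorem~\ref{main}. If the potentials are radial, an element of $SU(2)$ commutes with $H$ and $H^a$, preserves $I_a$ and takes charts to charts. Since \eqref{wo} does not depend on the chart, $W_a^\pm$ intertwines the natural actions on $\cH_a^\pm$ and $\cH$.

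The bundle $\cL_a^\pm$ is the product of the pull-backs of $\cL_{ij}$ by the equivariant maps $v\mapsto\pm(v_i-v_j)$, $(i,j)\notin a$. So the generator of rotations on its sections is $\mathbf L\mp\sum q_{ij}(v_i-v_j)/|v_i-v_j|$. Summation over $i\in C$ and $j\in C'$ gives \eqref{zw}.
\epf

The last term in \eqref{zw} is the pairwise helicity of \cite{Zw,Cs}. Thus the states proposed there, built from bound clusters with their total charges, exhaust the scattering states of non-relativistic dyons.

\end{document}
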